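\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Sym}{\mathsf{Met_{sym}}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\MCH}{\mathsf{MetCH_{sep}}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Qp}{\mathbb{Q}_{+}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\then}{\mathbin{;}}

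\title{Barr-coexactness for metric spaces over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric compact Hausdorff space, pretopos, exact category, infinitary variety, injective object, proper map, paracompactness}
\subjclass{18E08, 18C05, 54C10, 54D20, 54F05}

\begin{document}

\begin{abstract}
Abbadini and Hofmann proved that the dual of the category of separated metric compact Hausdorff spaces is Barr-exact, and later that it is an infinitary variety. We replace compact Hausdorff spaces by the objects of any pretopos with intersections, and we give necessary and sufficient conditions for each of the two conclusions. In the presence of countable products, each holds for metrics if and only if it holds for partial orders.

As an application, metric compact Hausdorff spaces over a topological space $B$ form a Barr-coexact category for every $B$. We also determine all $B$ for which the dual category is a variety. Among $T_1$-spaces, they are those covered by open paracompact Hausdorff subspaces.
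\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The opposite of a category of compact spaces is often a category of algebras. The dualities of Stone \cite{Sto36} and Priestley \cite{Pri70} are the classical instances, and Duskin \cite{Dus69} showed that the opposite of the category $\CH$ of all compact Hausdorff spaces is monadic over $\Set$. The dual of Nachbin's compact ordered spaces was proved to be a quasivariety in \cite{HNN18} and a variety in \cite{Abb19,AR20}. Abbadini and Hofmann then considered the category $\MCH$ of compact Hausdorff spaces carrying a lower semicontinuous separated metric in the sense of Lawvere \cite{Law73,HR18}. They proved that it is \emph{Barr-coexact}: its dual is regular and has effective equivalence relations \cite[Theorem~5.16]{AH25}. Recently, adapting an extension theorem of Matou\v{s}kov\'a \cite{Mat00}, they showed that this dual is a variety with operations of at most countable arity \cite{AH26}.

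Their proofs use compactness and normality, but the definition of $\MCH$ needs much less. A lower semicontinuous metric is just a family of closed relations $\{d\leq q\}$. Hence there is a category $\Met(\E)$ of separated metric objects in every pretopos $\E$ with complete subobject lattices, and $\Met(\CH)=\MCH$. Other choices of $\E$ give metric compact Hausdorff spaces acted on by a topological monoid, or varying over a base space. In the latter case the total spaces need be neither compact nor Hausdorff. Without metrics, coexactness is automatic: it holds in every pretopos with finite colimits \cite{Gra25} (see also \cite{Lum11}). With metrics, it fails already for $\E=\Set$.

In this paper we find the exact range of the two theorems of Abbadini and Hofmann. It is described by three conditions on $\E$.
\begin{itemize}
\item[(C)] $f[\bigcap_nX_n]=\bigcap_nf[X_n]$ for every morphism $f\colon X\to Y$ and every decreasing sequence of subobjects $X_n$ of $X$.
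\item[(L)] Every idempotent relation $R$ has \emph{enough loops}: in the internal logic, $x\,R\,y$ implies that $x\,R\,a\,R\,a\,R\,y$ for some $a$.
\item[(BC)] For every small family of cospans $X_i\to Z_i\leftarrow Y_i$, the comparison morphism
\[
\textstyle\sum_i(X_i\times_{Z_i}Y_i)\longrightarrow\sum_iX_i\times_{\sum_iZ_i}\sum_iY_i
\]
is an epimorphism. (This presupposes that coproducts exist.)
\end{itemize}
Our main results are the following.
\begin{itemize}
\item $\Met(\E)$ is Barr-coexact if and only if $\E$ satisfies (C) and (L) (Theorem~\ref{t:exact}). If $\E$ has countable products, (L) implies (C) (Proposition~\ref{p:LC}).
\item $\Met(\E)^\op$ is a variety if and only if $\E^\op$ is locally presentable and $\E$ satisfies (L) and (BC) (Theorem~\ref{t:variety}).
\item Separated metric compact Hausdorff spaces over any topological space $B$ form a Barr-coexact category. Its dual is a variety if and only if $B$ has a certain local covering property (Theorem~\ref{t:base}). For $T_1$-spaces, this means that every point has an open paracompact Hausdorff neighbourhood (Corollary~\ref{c:T1}).
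\end{itemize}
Section~\ref{s:last} gives the corresponding criteria for symmetric metrics and for partial orders. When $B$ is a point, we recover the main theorem of \cite{AH25} and the variety theorem of \cite{AH26}, though not the explicit cogenerator or the countable bound on arities found there. In our generality no Tietze theorem is available, and the injective objects have to be built in another way. They will be objects of Lipschitz paths through a densely ordered chain of metric objects.

The formula for pushouts and the translation of corelations into metrics are taken from \cite{AH25}, and the role of loops was recognised for $\CH$ in \cite{AR20,AH25}. Other borrowed ideas are credited where they occur.

\section{Separated metric objects in a pretopos}

Throughout, $\E$ is a locally small pretopos in which the subobjects of each object form a small complete lattice. All monomorphisms and epimorphisms of $\E$ are regular \cite[A1.4]{Joh02}; we call the epimorphisms \emph{covers}. Inverse images preserve all intersections, being right adjoint to direct images. We write $\Delta$ for diagonals, $R^\circ$ for the converse of a relation, and $R\then S$ for the composite ``first $R$, then $S$''. We use the axiom of choice, and treat classes as sets of a larger universe.

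A \emph{model} is a coherent functor $M$ from $\E$ to (possibly large) sets. It preserves finite limits, images, finite unions and finite coproducts, but need not preserve infinite intersections. By the completeness theorem for coherent logic \cite[D1.5]{Joh02}, two subobjects satisfy $S\subseteq T$ if and only if $MS\subseteq MT$ for every model $M$. This will let us calculate with ordinary real numbers. Let $\Qp$ be the set of positive rationals, and $\D$ the set of dyadic rationals in $[0,1]$.

\begin{definition}
A \emph{predicate} on $X$ is a family $\varphi=(\varphi_q)_{q\in\Qp}$ of subobjects of $X$ with $\varphi_q=\bigcap_{r>q}\varphi_r$. We put $\varphi_0\coloneqq\bigcap_q\varphi_q$, and write $\varphi\leq\psi$ if $\psi_q\subseteq\varphi_q$ for all $q$. The \emph{value} of $\varphi$ in a model $M$ is
\[
\varphi^M\colon MX\to[0,\infty],\qquad \varphi^M(x)\coloneqq\inf\{q\in\Qp\mid x\in M\varphi_q\}.
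\]
\end{definition}

Every increasing family $(T_q)_{q\in\Qp}$ of subobjects gives a predicate $T^+_q\coloneqq\bigcap_{r>q}T_r$. Its value at $x$ is $\inf\{q\mid x\in MT_q\}$, because $T_q\subseteq T_q^+\subseteq T_r$ for $q<r$.

\begin{lemma}\label{l:pred}
\begin{enumerate}
\item We have $\varphi\leq\psi$ if and only if $\varphi^M\leq\psi^M$ for all $M$.
\item Let a function $h_M\colon MX\to[0,\infty]$ be given for each model. Suppose that for all $s<r$ in $\Qp$ there is a subobject $T_{s,r}$ with
\[
\{h_M<s\}\subseteq MT_{s,r}\subseteq\{h_M\leq r\}\quad\text{for all }M.
\]
Then the $h_M$ are the values of a unique predicate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\varphi^M\leq\psi^M$ for all $M$, completeness gives $\psi_q\subseteq\varphi_r$ for all $r>q$, so $\psi_q\subseteq\varphi_q$. The converse is clear.

(2) The family $\varphi_q\coloneqq\bigcap_{q<s<r}T_{s,r}$ is a predicate, and $M\varphi_q\subseteq\{h_M\leq q\}$. For $s'<r'<q<s<r$, completeness gives $T_{s',r'}\subseteq T_{s,r}$. Thus $T_{s',r'}\subseteq\varphi_q$, and so $\{h_M<q\}\subseteq M\varphi_q$. Uniqueness follows from (1).
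\end{proof}

Consequently the following operations on predicates exist and are computed pointwise in every model. Here $f$ is a morphism, $S$ is a subobject and $c\in\Qp$.
\[
\begin{array}{l|l}
\text{operation}&T_{s,r}\\\hline
\text{substitution }\varphi\circ f&f^{-1}[\varphi_r]\\
\text{infimum }\inf_f\varphi\text{ over the fibres of }f&f[\varphi_r]\\
\min\{\varphi,\psi\}&\varphi_r\cup\psi_r\\
\varphi+\psi&\bigcup_{i,j\geq1,\ i+j\leq nr}\varphi_{i/n}\cap\psi_{j/n},\text{ for }2/n<r-s\\
c\varphi\text{ and }\max\{\varphi-c,0\}&\varphi_{r/c}\text{ and }\varphi_{r+c}\\
\chi_S,\text{ equal to $0$ on $S$ and $\infty$ elsewhere}&S
\end{array}
\]
Constants are predicates too, and predicates on a finite coproduct can be defined piecewise. An inequality built from these operations can therefore be checked on elements of models. We abbreviate
\[
(\varphi\then\psi)(x,z)\coloneqq\inf_y\big(\varphi(x,y)+\psi(y,z)\big).
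\]
Arbitrary suprema of predicates are given by $(\sup_i\varphi^i)_q=\bigcap_i\varphi^i_q$. They commute with substitution, but need not be computed pointwise in models. Finally, for rational $q\geq0$, a morphism $f$ factors through $\varphi_q$ if and only if $\varphi\circ f\leq q$.

\begin{definition}
A \emph{metric} on $X$ is a predicate $d$ on $X\times X$ with $d(x,x)=0$ and $d\leq d\then d$. It is \emph{separated} if $d_0\cap d_0^\circ=\Delta$. If $Y$ carries a metric $d_Y$, the \emph{kernel metric} of $f\colon X\to Y$ is $\kappa_f\coloneqq d_Y\circ(f\times f)$.

The category $\Met(\E)$ consists of the objects of $\E$ equipped with a separated metric and of the \emph{non-expansive} morphisms, those with $\kappa_f\leq d_X$. A morphism with $\kappa_f=d_X$ is an \emph{embedding}; by separation, it is monic in $\E$.
\end{definition}

If $d$ is a metric, the relations $d_q$ are reflexive and $d_q\then d_r\subseteq d_{q+r}$. Conversely, any family $T$ of relations with these two properties is increasing, and $T^+$ is a metric. A supremum of metrics is a metric. Limits that exist in $\E$ lift to $\Met(\E)$, with the supremum of the kernel metrics of the projections. Finite coproducts lift as well, with distance $\infty$ between different summands.

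\begin{example}
In $\CH$, a predicate is the family of sublevel sets of a unique lower semicontinuous function, namely its value in the underlying-set model. Hence $\Met(\CH)=\MCH$.
\end{example}

\section{Quotient objects and coregularity}\label{s:regular}

We first construct the finite colimits of $\Met(\E)$.

\begin{lemma}\label{l:quot}
\begin{enumerate}
\item For every metric $\gamma$ on $X$ there is a cover $p\colon X\to X/\gamma$ onto a separated metric object with $\kappa_p=\gamma$.
\item Let $p\colon X\to Y$ be a cover and $f\colon X\to Z$ a morphism of $\E$, with $Y,Z\in\Met(\E)$. Then $f=gp$ for a non-expansive $g$ if and only if $\kappa_f\leq\kappa_p$.
\item $\Met(\E)$ is finitely cocomplete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be the quotient by the equivalence relation $\gamma_0\cap\gamma_0^\circ$. In every model, $\gamma$ is constant on the fibres of the surjection $p\times p$. So $d\coloneqq\inf_{p\times p}\gamma$ is a metric with $d\circ(p\times p)=\gamma$. It is separated because $d_0\cap d_0^\circ$ and $\Delta$ have the same inverse image under the cover $p\times p$.

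(2) If $\kappa_f\leq\kappa_p$, then by separation the kernel pair of $p$ is contained in that of $f$. Hence $f=gp$ in $\E$, and $g$ is non-expansive in every model. The converse is clear.

(3) The coequaliser of $f,g\colon A\to X$ is $X/\gamma$, where $\gamma$ is the supremum of all metrics below $d_X$ that vanish on $\langle f,g\rangle$ and $\langle g,f\rangle$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition~4.1]{AH25}}]\label{p:push}
In $\Met(\E)$, the pushout of an embedding $i\colon A\to X$ along a morphism $f\colon A\to Y$ is an embedding. In the pushout, the distances from $x\in X$ to $y\in Y$ and from $y$ to $x$ are
\[
\alpha(x,y)=\inf_a\big(d(x,ia)+d(fa,y)\big),\qquad
\beta(y,x)=\inf_a\big(d(y,fa)+d(ia,x)\big).
\]
\end{proposition}

\begin{proof}
Extend $\alpha$ to $(Y+X)\times Y$ and $\beta$ to $Y\times(Y+X)$ by $d_Y$ on $Y\times Y$. If $d$ denotes the coproduct metric, then
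\[
d\then\alpha=\alpha=\alpha\then d_Y,\qquad d_Y\then\beta=\beta=\beta\then d,\qquad d_Y\leq\beta\then\alpha.
\]
The last inequality holds because $d(fa,fa')\leq d(a,a')\leq d(ia,x)+d(x,ia')$, as $i$ is an embedding. It follows that $\gamma\coloneqq\min\{d,\alpha\then\beta\}$ is a metric on $Y+X$. It restricts to $d_Y$ on $Y$, has the stated mixed distances, and vanishes on the pairs $(ia,fa)$ and $(fa,ia)$. By the triangle inequality, every metric below $d$ that vanishes on these pairs is below $\gamma$. By Lemma~\ref{l:quot}, $(Y+X)/\gamma$ is the pushout.
\end{proof}

Condition (C) ensures that vanishing infima are attained. Indeed, we always have $(\inf_f\varphi)_0=\bigcap_nf[\varphi_{1/n}]$, so (C) gives
\begin{equation}\label{e:attain}
(\inf\nolimits_f\varphi)_0=f[\varphi_0].
\end{equation}

\begin{theorem}\label{t:regular}
Assume \textup{(C)}. In $\Met(\E)$, the regular monomorphisms are the embeddings and the epimorphisms are the covers. Moreover, $\Met(\E)^\op$ is regular.
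\end{theorem}

\begin{proof}
Equalisers are embeddings. Conversely, by Proposition~\ref{p:push}, the equaliser of the cokernel pair of an embedding $A\to X$ is $\varphi_0$, where $\varphi(x)=\inf_{a\in A}(d(x,a)+d(a,x))$. By \eqref{e:attain} and separation, $\varphi_0=A$.

Covers are epic. An arbitrary epimorphism is a cover followed by an embedding, and this embedding is an epic regular monomorphism, hence invertible. The last assertion now follows from Lemma~\ref{l:quot} and Proposition~\ref{p:push}.
\end{proof}

\section{Barr-coexactness for separated metric objects}

As in \cite[Section~5]{AH25}, effectiveness reduces to a property of idempotents.

\begin{definition}
A predicate $\rho$ on $X\times X$ is \emph{idempotent} if $\rho\then\rho=\rho$. Let $A_\rho\subseteq X$ be the inverse image of $\rho_0$ under the diagonal. We say that $\rho$ has \emph{enough loops} if
\begin{equation}\label{e:loops}
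\rho(x,y)=\inf_{a\in A_\rho}\big(\rho(x,a)+\rho(a,y)\big).
\end{equation}
\end{definition}

For idempotent $\rho$, the inequality $\leq$ is automatic. Condition (L) says that all idempotent predicates of the form $\chi_R$ have enough loops.

\begin{proposition}\label{p:corel}
If $\Met(\E)$ is Barr-coexact, then every idempotent predicate has enough loops. Under \textup{(C)}, the converse holds.
\end{proposition}

\begin{proof}
Consider a corelation $q_0,q_1\colon X\to S$ in $\Met(\E)$ for which $X+X\to S$ is a cover, with kernel metric $\gamma$. It is reflexive if the codiagonal factors through this cover, and symmetric if the swap of $X+X$ descends to $S$. By Lemma~\ref{l:quot}(2), both hold if and only if
\[
\gamma((x,i),(y,i))=d(x,y),\qquad\gamma((x,i),(y,1-i))=\rho(x,y)\qquad(i=0,1)
\]
for a predicate $\rho\geq d$. For a given $\rho\geq d$, these formulas define a metric exactly when $\rho\leq d\then\rho$ and $\rho\leq\rho\then d$. In that case $\rho\leq\rho\then\rho$.

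Let $\lambda_0,\lambda_1\colon S\to P$ form the pushout with $\lambda_0q_1=\lambda_1q_0$. Transitivity means that $(\lambda_0q_0,\lambda_1q_1)\colon X+X\to P$ factors through $S$. By Proposition~\ref{p:push}, both mixed distances of its kernel metric equal $\rho\then\rho$. So the corelation is an equivalence corelation if and only if $\rho$ is idempotent.

The equaliser of $q_0,q_1$ is $A_\rho$. The corelation is effective when it is the cokernel pair of its equaliser, which by Proposition~\ref{p:push} means that
\[
\rho(x,y)=\inf_{a\in A_\rho}\big(d(x,a)+d(a,y)\big).
\]
For $a\in A_\rho$ we have $d(x,a)\leq\rho(x,a)\leq d(x,a)+\rho(a,a)=d(x,a)$, and likewise $d(a,y)=\rho(a,y)$. Thus effectiveness is equivalent to \eqref{e:loops}. With Theorem~\ref{t:regular}, this proves the second assertion.

For the first, let $\rho$ be idempotent on an object $X$ of $\E$. Then $d\coloneqq\min\{\chi_\Delta,\rho\}$ is a metric with $d\leq\rho=d\then\rho=\rho\then d$. As in Lemma~\ref{l:quot}(1), $\rho$ descends to $X/d$. There it defines an equivalence corelation, so it satisfies \eqref{e:loops}. Pulling back along the cover $X\to X/d$ gives \eqref{e:loops} on $X$.
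\end{proof}

\begin{lemma}\label{l:reduce}
Assume \textup{(C)}, and let $\rho$ be an idempotent predicate. Then the relation $\rho_0$ is idempotent. If $\rho_0$ has enough loops, so does $\rho$.
\end{lemma}

\begin{proof}
By \eqref{e:attain}, $\rho_0=(\rho\then\rho)_0=\rho_0\then\rho_0$. Fix $q\in\Qp$ and consider, on $\rho_q\times X\times X$, the predicate
\[
\theta(x,y,u,v)\coloneqq\rho(u,v)+\max\{\rho(x,u)+\rho(v,y)-q,\,0\}.
\]
Let $(x,y)\in M\rho_q$ and $n\geq1$. By idempotence there are $x=z_0,z_1,\dots,z_{n+2}=y$ in $MX$ with $\sum_k\rho(z_k,z_{k+1})\leq q+1/n$. For some $k\in\{1,\dots,n\}$ we have $\rho(z_k,z_{k+1})\leq(q+1)/n$, and then $\theta(x,y,z_k,z_{k+1})\leq(q+2)/n$. Hence $\inf_{u,v}\theta=0$, and by \eqref{e:attain} the projection $\theta_0\to\rho_q$ is a cover.

Therefore each $(x,y)\in M\rho_q$ admits $(u,v)\in M\rho_0$ with $\rho(x,u)+\rho(v,y)\leq q$. If $\rho_0$ has enough loops, there is $a\in MA_\rho$ with $(u,a),(a,v)\in M\rho_0$. Then $\rho(x,a)+\rho(a,y)\leq q$, which proves \eqref{e:loops}.
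\end{proof}

To verify (C), one may pull everything back to $\bigcap_nf[X_n]$. It is therefore enough to treat the following situation:
\begin{equation}\label{e:situation}
X=X_0\supseteq X_1\supseteq\cdots,\qquad f\colon X\to Y,\qquad f[X_n]=Y\text{ for all }n,
\end{equation}
and to show that $X_\infty\coloneqq\bigcap_nX_n$ covers $Y$.

\begin{lemma}\label{l:needC}
If every symmetric idempotent predicate has enough loops, then \textup{(C)} holds.
\end{lemma}

\begin{proof}
In the situation \eqref{e:situation}, put $T_q\coloneqq X_{\lfloor1/q\rfloor}$ and $\varphi\coloneqq T^+$. Then $\varphi\leq1$, $\varphi_0=X_\infty$ and $\inf_f\varphi=0$. The last equality makes the symmetric predicate
\[
\rho(x,x')\coloneqq\varphi(x)+\varphi(x')+\chi_\Delta(fx,fx')
\]
idempotent, and $A_\rho=X_\infty$. Since $\rho(x,x)$ is finite, \eqref{e:loops} provides for each $x\in MX$ some $a\in MX_\infty$ with $fa=fx$. So $f[X_\infty]=Y$.
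\end{proof}

Proposition~\ref{p:corel} and Lemmas~\ref{l:reduce} and~\ref{l:needC} together give our first main result.

\begin{theorem}\label{t:exact}
$\Met(\E)$ is Barr-coexact if and only if $\E$ satisfies \textup{(C)} and \textup{(L)}.
\end{theorem}

Under a mild completeness assumption, one condition suffices.

\begin{proposition}\label{p:LC}
If $\E$ has countable products, then \textup{(L)} implies \textup{(C)}.
\end{proposition}

\begin{proof}
Assume \eqref{e:situation}. Let $K\coloneqq2^\N$, where $2=1+1$ is ordered by $0<1$. Let $W\subseteq X\times K\times K$ be the intersection of the subobjects defined by the conditions
\[
s_m\leq t_m\qquad\text{and}\qquad x\in X_m\ \vee\ \bigvee_{k<m}s_k<t_k\qquad(m\in\N)
\]
on $(x,s,t)$. Let $R$ be the relation on $Y\times K$ which is the image of $W$ under $(x,s,t)\mapsto((fx,s),(fx,t))$. Each condition is preserved when $t$ is increased coordinatewise, so $R$ is transitive. Also, $(x,s,s)\in W$ forces $x\in X_\infty$. Thus the loops of $R$ lie over $f[X_\infty]$.

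Let $C\subseteq(Y\times K)^\D$ be the object of families $(c_u)$ with $c_u\,R\,c_v$ for all $u<v$, and let $R'\subseteq R$ be its image under $c\mapsto(c_0,c_1)$. Such a family can be cut into two halves, and two families with matching endpoints can be concatenated, since $R$ is transitive. Hence $R'$ is idempotent.

Enumerate $\D=\{r_0,r_1,\dots\}$. For $u\in\D$ define $s^u\colon1\to K$ by $s^u_k=1$ if and only if $r_k\leq u$. If $u<v=r_k$, then $X_k\times\{s^u\}\times\{s^v\}\subseteq W$: use $X_k\subseteq X_m$ for $m\leq k$, and $s^u_k<s^v_k$ for $m>k$. Since $X_k$ covers $Y$, we get $(y,s^u)\,R\,(y,s^v)$ on all of $Y$. So $y\mapsto(y,s^u)_{u\in\D}$ factors through $C$, and $(y,s^0)\,R'\,(y,s^1)$ on all of $Y$. By (L), the loops of $R'$ cover $Y$. Hence $f[X_\infty]=Y$.
\end{proof}

\begin{example}\label{x:CH}
The pretopos $\CH$ satisfies (C) by compactness. It also satisfies (L) \cite[Remark~5.14]{AH25}; here is a short argument. Given $x\,R\,y$, consider the non-empty closed subsets of $\{z\mid x\,R\,z\,R\,y\}$ that contain an $R$-successor of each of their points. The whole set is one of them, so by compactness and Zorn's lemma there is a minimal one, $K$. For $a\in K$, the set $\{z\in K\mid a\,R\,z\}$ is another. It therefore contains $a$.

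It follows that $\Met(\E)$ is Barr-coexact whenever $\E$ has a jointly conservative family of coherent functors to $\CH$ preserving intersections. This applies, for any topological monoid, to the pretopos of its continuous actions on compact Hausdorff spaces. On the other hand, (C) fails in $\Set$.
\end{example}

\section{Algebraicity for separated metric objects}

By a \emph{variety} we mean a category equivalent to an equationally defined class of algebras for a set of possibly infinitary operations. We call $J\in\Met(\E)$ \emph{injective} if morphisms into $J$ extend along all embeddings. The main task of this section is to construct enough injectives. Until Theorem~\ref{t:variety}, $\E$ is assumed complete. We begin with a size condition that is easy to check.

\begin{definition}
Let $\lambda$ be an infinite cardinal. A subobject $S$ is \emph{$\lambda$-small} if every family of subobjects whose intersection is contained in $S$ has a subfamily of size at most $\lambda$ with the same property. We call $\E$ \emph{bounded} if, for some $\lambda$,
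\begin{enumerate}[label=(B\arabic*)]
\item every subobject is an intersection of $\lambda$-small subobjects;
\item direct images preserve $\lambda^+$-codirected intersections;
\item up to isomorphism, only a set of objects have a $\lambda$-small diagonal.
\end{enumerate}
\end{definition}

An intersection of at most $\lambda$ many $\lambda$-small subobjects is $\lambda$-small.

\begin{lemma}\label{l:lp}
If $\E^\op$ is locally presentable, then $\E$ is bounded.
\end{lemma}

\begin{proof}
Choose $\lambda$ such that $\E^\op$ is locally $\lambda^+$-presentable. Every object of $\E$ is a limit of $\lambda^+$-copresentable ones. So every subobject, being regular, is an intersection of equalisers of pairs with $\lambda^+$-copresentable codomain. Such equalisers are $\lambda$-small, which gives (B1). In $\E^\op$, $\lambda^+$-directed colimits commute with finite limits \cite[1.59]{AR94} and so preserve monomorphisms, which gives (B2). An object with $\lambda$-small diagonal embeds in a product of at most $\lambda$ many $\lambda^+$-copresentable objects, which gives (B3).
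\end{proof}

\begin{lemma}\label{l:cogen}
If $\E$ is bounded, there is a set $\cG$ of objects of $\Met(\E)$ such that
\[
d_X=\sup\{\kappa_f\mid f\colon X\to G\text{ non-expansive},\ G\in\cG\}
\]
for every $X\in\Met(\E)$. Moreover, $\E$ is cocomplete.
\end{lemma}

\begin{proof}
Write ``small'' for ``$\lambda$-small''. By (B3), the separated metric objects with small diagonal have a set $\cG$ of representatives. Fix $(X,d)$, $r\in\Qp$ and a small $S\supseteq d_r$. By (B1), it suffices to find a metric $\gamma\leq d$ such that $X/\gamma$ has a small diagonal and $\gamma_q\subseteq S$ for $q<r$.

We construct small relations $S^n_q\supseteq d_q$, decreasing in $n$. Start with $S^0_r=S$, and $S^0_q=X\times X$ for $q\neq r$. List the pairs in $\Qp^2$ so that each occurs infinitely often, and let $(q,q')$ be the $n$th. By (B1) and (B2), $d_q\then d_{q'}$ is the $\lambda^+$-codirected intersection of the relations $U\then U'$ with $U\supseteq d_q$ and $U'\supseteq d_{q'}$ small. It is contained in the small relation $S^n_{q+q'}$, and hence so is some $U\then U'$. Obtain $S^{n+1}$ from $S^n$ by intersecting the $q$th term with $U$ and the $q'$th with $U'$.

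The small relations $T_q\coloneqq\bigcap_nS^n_q\supseteq d_q$ satisfy $T_q\then T_{q'}\subseteq T_{q+q'}$. Take $\gamma\coloneqq T^+$. The relation $\gamma_0\cap\gamma_0^\circ$ is small. So is the diagonal of $X/\gamma$, since inverse image along a cover preserves intersections and reflects inclusions.

Applied to the metrics $\chi_\Delta$, the first assertion shows that $\E$ has a cogenerating set. The special adjoint functor theorem then gives cocompleteness.
\end{proof}

Condition (BC) enters only through the next lemma, whose proof uses Barr's extension of functors to relations \cite{Bar70}.

\begin{lemma}\label{l:amalg}
Suppose that $\E$ has coproducts and satisfies \textup{(BC)}. For every small family of embeddings $m_i\colon X\to X_i$ there is an embedding $X\to Y$ which factors through every $m_i$.
\end{lemma}

\begin{proof}
For relations $R_i$ from $A_i$ to $B_i$, let $\langle R_i\rangle$ be the image of $\sum R_i\to\sum A_i\times\sum B_i$. This operation preserves inclusions and converses, and sends the graphs of morphisms $f_i$ to the graph of $\sum f_i$. Coproducts of covers are covers, so $\langle R_i\then S_i\rangle$ is the image of $\sum(R_i\times_{B_i}S_i)$. On the other hand, $\langle R_i\rangle\then\langle S_i\rangle$ is the image of $\sum R_i\times_{\sum B_i}\sum S_i$. By (BC), the two agree.

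Hence the relations $T_q\coloneqq\langle(d_{X_i})_q\rangle$ define a metric $T^+$ on $\sum X_i$, for which the coprojections are non-expansive. Give the copower $\sum_iX$ the analogous metric; then the codiagonal $\sum_iX\to X$ is non-expansive. Since $(m\times m)^{-1}[R]=m\then R\then m^\circ$ for any morphism $m$, the morphism $\sum m_i$ preserves distances. It induces an embedding between the separated quotients. The pushout of this embedding along the morphism induced by the codiagonal is the required $X\to Y$.
\end{proof}

The following argument with ordinal ranks is modelled on Jensen's proof that choice for well-ordered families implies dependent choice \cite[Chapter~8]{Jec73}. Compare also \cite{Roo06} for abelian categories.

\begin{lemma}\label{l:S}
Suppose that $\E$ is bounded and satisfies \textup{(BC)}. There is a class $\cS$ of morphisms of $\Met(\E)$ such that
\begin{enumerate}
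\item every object is the domain of an embedding in $\cS$;
\item every $f\colon X\to Y$ in $\cS$ has an extension in $\cS$ along every embedding $X\to X'$.
\end{enumerate}
In particular, every member of $\cS$ is a composite of two members of $\cS$.
\end{lemma}

\begin{proof}
Define classes $\cS_\alpha$ by recursion on the small ordinals: $f\colon X\to Y$ is in $\cS_\alpha$ if, for every $\beta<\alpha$, it has an extension in $\cS_\beta$ along every embedding $X\to X'$. These classes decrease. By induction, they are closed under composition with arbitrary morphisms out of $Y$, and under forming tuples into products. Put $\cS\coloneqq\bigcap_\alpha\cS_\alpha$. On each hom-set the sequence $\cS_\alpha$ is eventually constant, and (2) follows.

Let $\cG$ be as in Lemma~\ref{l:cogen}. We claim that, for all $\alpha$ and $X$, the tuple of all morphisms $X\to G$ in $\cS_\alpha$ with $G\in\cG$ is an embedding. For large $\alpha$, this proves (1).

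Assume the claim below $\alpha$. For each $f\colon X\to G$ outside $\cS_\alpha$, with $G\in\cG$, choose $\beta_f<\alpha$ and an embedding $m_f\colon X\to X_f$ along which $f$ has no extension in $\cS_{\beta_f}$. By induction, choose an embedding $n_f\colon X_f\to Y_f$ in $\cS_{\beta_f}$. Lemma~\ref{l:amalg} gives an embedding $m\colon X\to Y$ with factorisations $m=k_fn_fm_f$. Let $g\colon Y\to G$ with $G\in\cG$. If $f\coloneqq gm$ were outside $\cS_\alpha$, then $gk_fn_f\in\cS_{\beta_f}$ would extend it along $m_f$, a contradiction. So all the morphisms $gm$ are in $\cS_\alpha$. Since $d_X=\kappa_m=\sup_g\kappa_{gm}$, the claim follows.
\end{proof}

For $f,g\colon X\to Y$ in $\Met(\E)$, put
\[
\|f,g\|\coloneqq\inf\{q\in\Qp\mid d_Y\circ\langle f,g\rangle\leq q\text{ and }d_Y\circ\langle g,f\rangle\leq q\}.
\]
This is a separated symmetric metric on the hom-set, and composition on either side is non-expansive.

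We also need an interval in $\E$. In a model, each element $s$ of $M(2^\N)$ has binary digits $s_k$, and so a value $v(s)=\sum_ks_k2^{-k-1}$. The function $|v(s)-v(t)|$ is uniformly approximated by functions of finitely many digits. By Lemma~\ref{l:pred}(2), it is therefore a metric on $2^\N$. Let $\I$ be the separated quotient. Each $t\in\D$ gives a global element of $\I$, and these elements have their usual distances. For $\delta\in\Qp$, let $X\otimes_\delta\I$ be $X\times\I$ with the separated metric $d_X(x,y)+\delta\,d_\I(s,t)$.

\begin{remark}\label{r:glue}
Let $A\to X$ be an embedding, and let $g\colon X\to Y$ and $f\colon A\to Y$ satisfy $\|g|_A,f\|\leq\delta$. Then $d(gx,fa)\leq d(x,a)+\delta$ and $d(fa,gx)\leq d(a,x)+\delta$. So $g$ and $f$ together define a non-expansive morphism $[g,f]$ on the subobject $(X\times\{0\})+(A\times\{1\})$ of $X\otimes_\delta\I$, with the restricted metric.
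\end{remark}

\begin{lemma}\label{l:approx}
Assume \textup{(C)}, and let $J\in\Met(\E)$. Suppose that for every embedding $A\to X$, every $f\colon A\to J$ and every $\varepsilon>0$ there is $g\colon X\to J$ with $\|g|_A,f\|\leq\varepsilon$. Then $J$ is injective.
\end{lemma}

\begin{proof}
We construct $g_n\colon X\to J$ with $\|g_n|_A,f\|\leq2^{-n}$, starting from any such $g_0$. Given $g_n$, extend $[g_n,f]$ to $X\otimes_{2^{-n}}\I$ with error at most $2^{-n-1}$. Let $g_{n+1}$ be the restriction of the result to $X\times\{1\}$. Then $\|g_{n+1}|_A,f\|\leq2^{-n-1}$ and $\|g_n,g_{n+1}\|\leq2^{1-n}$.

Let $\Gamma_n\subseteq X\times J$ be defined by $d(g_nx,y)\leq2^{2-n}$ and $d(y,g_nx)\leq2^{2-n}$. These subobjects decrease, and each covers $X$, as it contains the graph of $g_n$. The projection $\bigcap_n\Gamma_n\to X$ is a cover by (C), and it is monic because $J$ is separated. So $\bigcap_n\Gamma_n$ is the graph of a morphism $g$ of $\E$. In every model, $g$ is the uniform limit of the $g_n$. Hence $g$ is non-expansive and $\|g|_A,f\|=0$.
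\end{proof}

\begin{proposition}\label{p:inj}
If $\E$ is bounded and satisfies \textup{(C)} and \textup{(BC)}, then every object of $\Met(\E)$ embeds in an injective one.
\end{proposition}

\begin{proof}
It suffices to find, for each $Y$, a morphism into an injective object whose kernel metric is at least $\min\{d_Y,2\}$. Indeed, multiplying all distances by $n$ is an automorphism of $\Met(\E)$ that preserves embeddings. So $2$ can then be replaced by $2n$, and we take the product over all $n\geq1$.

\emph{A dense chain.} Let $I_0$ be the pushout of $Y\times\{0\}\to Y\otimes_1\I$ along $Y\to1$, with apex $o\colon1\to I_0$. The levels $k_t\colon Y\to I_0$ of this cone satisfy $\|k_s,k_t\|\leq|s-t|$, and $k_0$ is constant at $o$. The formula for $\gamma$ in the proof of Proposition~\ref{p:push} gives $\kappa_{k_1}=\min\{d_Y,2\}$.

Choose an embedding $e_{01}\colon I_0\to I_1$ in $\cS$. Factor it into two members of $\cS$, factor each of these again, and so on. We obtain a diagram $(e_{st}\colon I_s\to I_t)_{s\leq t}$ indexed by $\D$, in which $e_{st}\in\cS$ whenever $s<t$ are consecutive multiples of some $2^{-m}$.

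\emph{The object of paths.} Let $J\subseteq\prod_{t\in\D}I_t$, with the restricted metric, be defined by
\[
c_0=o,\qquad d(e_{st}c_s,c_t)\leq t-s,\qquad d(c_t,e_{st}c_s)\leq t-s\qquad(s<t).
\]
A morphism $c\colon X\to J$ is thus a family of morphisms $c_t\colon X\to I_t$ with $c_0$ constant at $o$ and $\|e_{st}c_s,c_t\|\leq t-s$. Moreover, $\|c,c'\|=\sup_t\|c_t,c'_t\|$. The family $(e_{0t}k_t)_t$ is a morphism $Y\to J$ whose kernel metric is at least $\min\{d_Y,2\}$.

\emph{Injectivity.} We verify the hypothesis of Lemma~\ref{l:approx}. Let $A\to X$ be an embedding and $c\colon A\to J$ a morphism. Put $\delta\coloneqq2^{-m}$ and $t_j\coloneqq j\delta$, and write $e_j\in\cS$ for the morphism $I_{t_{j-1}}\to I_{t_j}$. For $0\leq j<2^m$ we construct morphisms $H_j\colon X\otimes_\delta\I\to I_{t_j}$ such that
\begin{equation}\label{e:H}
\|H_j(-,1)|_A,c_{t_j}\|\leq\delta,\qquad H_j(-,0)=e_jH_{j-1}(-,1)\quad\text{if }j\geq1.
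\end{equation}
Let $H_0$ be constant at $o$. Given $H_{j-1}$, Remark~\ref{r:glue} provides the morphism $u\coloneqq[H_{j-1}(-,1),c_{t_{j-1}}]$ into $I_{t_{j-1}}$. Push out, along $u$, the embedding of its domain in $X\otimes_\delta\I$. The result is an embedding with domain $I_{t_{j-1}}$, along which $e_j$ extends. Hence $e_ju$ has an extension $H_j$ to $X\otimes_\delta\I$. It satisfies \eqref{e:H}, because $H_j(-,1)|_A=e_jc_{t_{j-1}}$ is within $\delta$ of $c_{t_j}$.

For $t\in\D\cap[t_j,t_{j+1}]$, put
\[
g_t\coloneqq e_{t_jt}\circ H_j\big(-,(t-t_j)/\delta\big)\colon X\to I_t.
\]
By \eqref{e:H}, the two definitions at a common endpoint agree. The inequality $\|e_{st}g_s,g_t\|\leq t-s$ holds within each interval $[t_j,t_{j+1}]$, and hence for all $s<t$ by the triangle inequality. Since $g_0$ is constant at $o$, we have a morphism $g\colon X\to J$. Finally, for $t\in[t_j,t_{j+1}]$, consecutive terms of
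\[
g_t|_A,\qquad e_{t_jt}H_j(-,1)|_A,\qquad e_{t_jt}c_{t_j},\qquad c_t
\]
are within $\delta$ of each other. So $\|g|_A,c\|\leq3\delta$, and $\delta$ is arbitrarily small.
\end{proof}

We can now prove our second main result. Completeness of $\E$ is no longer a standing assumption.

\begin{theorem}\label{t:variety}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Met(\E)^\op$ is a variety.
\item $\E^\op$ is locally presentable, and $\E$ satisfies \textup{(L)} and \textup{(BC)}.
\item $\E$ is complete and bounded, and satisfies \textup{(L)} and \textup{(BC)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). A variety, even a many-sorted one, is Barr-exact, is locally presentable and has enough regular projectives. By Theorems~\ref{t:exact} and~\ref{t:regular}, (L) holds and every object of $\Met(\E)$ embeds in an injective one.

The functor $X\mapsto(X,\chi_\Delta)$ is fully faithful and left adjoint to the forgetful functor $U\colon\Met(\E)\to\E$. So $\E$ is complete. This left adjoint also preserves limits, and hence $U$ preserves $\mu$-copresentable objects for each regular cardinal $\mu$. As $U$ preserves limits and is surjective on objects, $\E^\op$ is locally presentable.

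For (BC), take $f_i\colon X_i\to Z_i$ and $g_i\colon Y_i\to Z_i$, and put $f\coloneqq\sum f_i$ and $g\coloneqq\sum g_i$. Let $R\subseteq\sum X_i\times\sum Y_i$ be the image of $\sum(X_i\times_{Z_i}Y_i)$. We regard a partial order $\leq$ as the metric $\chi_\leq$. Order $\sum X_i+\sum Y_i$ by $\Delta\cup R$, and choose an embedding $u$ of it in an injective $J$. Give $X_i+Z_i+Y_i$ the order generated by $x\leq f_ix$ and $g_iy\leq y$. On $X_i+Y_i$ this order restricts to $\Delta\cup(X_i\times_{Z_i}Y_i)$. So the morphism $X_i+Y_i\to J$ induced by $u$ is non-expansive, and it extends to $X_i+Z_i+Y_i$.

The extensions give a morphism $w\colon\sum Z_i\to J$ of $\E$. Both $x\mapsto(ux,wfx)$ and $y\mapsto(wgy,uy)$ factor through $(d_J)_0$, because they do so on each summand. Hence $d(ux,uy)=0$ on the pullback of $f$ and $g$. Since $u$ is an embedding, this pullback is contained in $R$, as required.

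(ii)$\Rightarrow$(iii). Locally presentable categories are cocomplete, and Lemma~\ref{l:lp} applies.

(iii)$\Rightarrow$(i). By Proposition~\ref{p:LC}, (C) holds, so $\Met(\E)^\op$ is Barr-exact. Embed each $G\in\cG$ in an injective $J_G$, and put $Q\coloneqq\prod_GJ_G$. This object is injective. Every $X$ has a morphism to every $J_G$, by extension along $0\to X$. Hence every morphism $X\to J_G$ lifts to $Q$, and $X\to Q^{\hom(X,Q)}$ is an embedding. By Theorem~\ref{t:regular}, $Q$ is a regular projective regular generator of $\Met(\E)^\op$, and all its copowers there exist. In a Barr-exact category, the functor represented by such an object is monadic \cite[Theorem~4.4.5]{Bor94}.

It remains to bound the arities of the operations $h\colon Q^I\to Q$. Enlarge $\lambda$ in (B2) so that $Q\times Q$ has at most $\lambda$ subobjects, and let $I\neq\varnothing$. The kernel pairs $K_F$ of the projections $Q^I\to Q^F$, for non-empty $F\subseteq I$ of size at most $\lambda$, form a $\lambda^+$-codirected family with intersection $\Delta$. By (B2), $\bigcap_F(h\times h)[K_F]\subseteq\Delta$. At most $\lambda$ of these images are distinct, so one of them is contained in $\Delta$. Thus $h$ factors through a projection $Q^I\to Q^F$, which splits in $\Met(\E)$. So operations of arity at most $\lambda$ suffice.
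\end{proof}

\section{Metric compact Hausdorff spaces over a base}

Let $B$ be any topological space. A continuous map $p\colon X\to B$ is \emph{separated} if distinct points of a fibre have disjoint neighbourhoods in $X$. It is \emph{proper} if it is closed and has compact fibres. Equivalently, every ultrafilter on $X$ whose image converges to $b$ converges to a point of the fibre $X_b$. Let $\CH(B)$ be the category of proper separated maps to $B$ and continuous maps over $B$.

Proper maps are stable under pullbacks and arbitrary products, and every morphism of $\CH(B)$ is proper; see \cite[I.10]{Bou} and \cite{Jam89}. So limits and finite coproducts are computed as for spaces over $B$, and subobjects are closed subspaces. Surjective morphisms are quotient maps and are stable under pullback. The quotient map $q$ by a closed equivalence relation $R\subseteq X\times_BX$ is proper, because the projections of $R$ are. The quotient is then proper over $B$, and separated because its diagonal is $(q\times_Bq)[R]$. Thus $\CH(B)$ is a complete pretopos. The fibre functors $\CH(B)\to\CH$ are coherent and jointly conservative, and they preserve intersections.

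\begin{definition}
Put $\MCH(B)\coloneqq\Met(\CH(B))$. Explicitly, an object is a proper separated map $X\to B$ with a lower semicontinuous function $X\times_BX\to[0,\infty]$ which is a separated metric on each fibre. Morphisms are continuous maps over $B$ that are non-expansive on each fibre.
\end{definition}

For any space over $B$, call a subset \emph{negligible at $b$} if it has no point over some neighbourhood of $b$. In $X\in\CH(B)$, a closed set that misses $X_b$ is negligible at $b$. Also, disjoint compact subsets of a fibre have disjoint neighbourhoods in $X$. Together these facts give the following.
\begin{itemize}
\item[(R)] If $F\subseteq X$ is closed and $x\notin F$, then $x$ has a closed neighbourhood $N$ such that $N\cap F$ is negligible at $p(x)$.
\end{itemize}

\begin{lemma}\label{l:Bbounded}
The pretopos $\CH(B)$ is bounded.
\end{lemma}

\begin{proof}
Take $\lambda\coloneqq|B|+\aleph_0$. Compactness of the fibres gives (B2). If the diagonal of $X$ is $\lambda$-small, its complement is covered by at most $\lambda$ sets $G\times_BH$ with $G,H$ open and disjoint. Then $|X|\leq2^\lambda$, which gives (B3).

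For (B1), let $F\subseteq X$ be closed and $x\notin F$. By (R), each $z\notin F$ has an open neighbourhood $G_z$, lying over an open set $W_z$, such that $\overline{G_z}\cap F$ has no point over $W_z$. For each $b\in W_z$, choose finitely many points $z'\notin F$ whose sets $G_{z'}$ cover the compact set $\overline{G_z}\cap X_b$. Closing $\{x\}$ under these choices gives a set $Z$ of size at most $\lambda$. The open set
\[
O\coloneqq\bigcup_{z\in Z}G_z=\bigcup_{z\in Z,\ b\in W_z}\overline{G_z}\cap X_b
\]
is a union of at most $\lambda$ compact sets. So $X\setminus O$ is $\lambda$-small. It contains $F$ and misses $x$.
\end{proof}

It remains to decide when (BC) holds. The answer is a covering property.

\begin{definition}
For open sets $W\subseteq V$ of $B$, write $W\lhd V$ if the following holds. For every open cover $\cU$ of $V$, one can assign to each $w\in W$ an open neighbourhood $N_w\subseteq W$ and a finite set $\cU_w\subseteq\{O\in\cU\mid w\in O\}$ so that
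\[
N_w\cap N_{w'}\neq\varnothing\quad\Longrightarrow\quad\cU_w\cap\cU_{w'}\neq\varnothing.
\]
We say that $B$ satisfies (P) if every open set $V$ is the union of the open sets $W\lhd V$.
\end{definition}

The next lemma is a relative form of Tamano's characterisation of paracompactness by normality of products \cite[Theorem~5.1.38]{Eng89}.

\begin{lemma}\label{l:tamano}
We have $W\lhd V$ if and only if, for all $X\in\CH(V)$ and all disjoint closed $F_0,F_1\subseteq X$, the parts of $F_0$ and $F_1$ over $W$ have disjoint open neighbourhoods.
\end{lemma}

\begin{proof}
Suppose $W\lhd V$. Let $\cU$ consist of the open sets $O\subseteq V$ such that the parts of $F_0,F_1$ over $O$ have disjoint open neighbourhoods $G_0^O,G_1^O$. By the two facts preceding (R), $\cU$ covers $V$. The required neighbourhoods are
\[
G_i\coloneqq\bigcup_{w\in W}\Big(p^{-1}[N_w]\cap\bigcap_{O\in\cU_w}G_i^O\Big)\qquad(i=0,1).
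\]

Conversely, let $\cU$ be an open cover of $V$. In $V\times2^{\cU}$, the sets
\[
F_i\coloneqq\{(v,k)\mid k(O)=i\text{ whenever }v\in O\in\cU\}
\]
are closed and disjoint. Let $G_0,G_1$ be disjoint open neighbourhoods of their parts over $W$. By compactness, each $w\in W$ has an open neighbourhood $N_w\subseteq W$ and a finite set $\cU_w$ of members of $\cU$ containing $w$ such that
\[
N_w\times\{k\mid k=i\text{ on }\cU_w\}\subseteq G_i\qquad(i=0,1).
\]
If $\cU_w\cap\cU_{w'}=\varnothing$, some $k$ is $0$ on $\cU_w$ and $1$ on $\cU_{w'}$. Then $(N_w\cap N_{w'})\times\{k\}\subseteq G_0\cap G_1=\varnothing$.
\end{proof}

For a family $(X_i)$ in $\CH(B)$, let $\iota\colon\bigsqcup X_i\to\sum X_i$ be the canonical map from the topological sum to the coproduct in $\CH(B)$. Its image is dense, since all coprojections factor through the closure. We study $\iota$ by a fibrewise version of Wallman's compactification.

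\begin{lemma}\label{l:wallman}
Assume \textup{(P)}. Let $F,G$ be closed subsets of $T\coloneqq\bigsqcup X_i$ such that $F\cap G$ is negligible at $b$. Then the closures of $\iota[F]$ and $\iota[G]$ have no common point over $b$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of pairs $(c,\mathfrak m)$, where $c\in B$ and $\mathfrak m$ is maximal among the filters of closed subsets of $T$ with no member negligible at $c$. By maximality, a closed set outside $\mathfrak m$ meets some member of $\mathfrak m$ in a set negligible at $c$. Hence $\mathfrak m$ is prime. Let $\pi\colon Y\to B$ be the projection, and put $H^*\coloneqq\{(c,\mathfrak m)\mid H\in\mathfrak m\}$ for closed $H\subseteq T$. As a subbase for the closed sets of $Y$, take the sets $H^*$ and the inverse images of the closed subsets of $B$.

\emph{The map $\pi$ is proper.} Let $\mathfrak u$ be an ultrafilter on $Y$ whose image converges to $c$. The filter $\{H\mid H^*\in\mathfrak u\}$ has no member negligible at $c$, because $H^*$ is empty over any open set over which $H$ is. Extend it to a maximal such filter $\mathfrak m$. Every subbasic closed set in $\mathfrak u$ contains $(c,\mathfrak m)$, so $\mathfrak u$ converges to this point.

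\emph{The map $\pi$ is separated.} Given $(c,\mathfrak m_0)\neq(c,\mathfrak m_1)$, choose $H_0\in\mathfrak m_0$ and $H_1\in\mathfrak m_1$ which are disjoint over an open set $V\ni c$. Choose $W\lhd V$ containing $c$. Applying Lemma~\ref{l:tamano} in each summand gives disjoint open sets $O_0,O_1\subseteq T$ containing the parts of $H_0,H_1$ over $W$. The closed sets $C_j\coloneqq T\setminus O_j$ satisfy $C_j\notin\mathfrak m_j$, and $C_0^*\cup C_1^*=Y$ by primeness. So the complements of $C_0^*$ and $C_1^*$ separate the two points.

By (R), the formula $h(t)\coloneqq(p(t),\{H\mid t\in H\})$ defines a map $T\to Y$ over $B$. It is continuous since $h^{-1}[H^*]=H$, and so it factors through $\iota$. The resulting morphism $\sum X_i\to Y$ sends the closures of $\iota[F]$ and $\iota[G]$ into $F^*$ and $G^*$. Finally, $F^*\cap G^*=(F\cap G)^*$ has no point over $b$.
\end{proof}

\begin{theorem}\label{t:base}
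For every topological space $B$, the category $\MCH(B)$ is Barr-coexact. Its dual is a variety if and only if $B$ satisfies \textup{(P)}.
\end{theorem}

\begin{proof}
By Example~\ref{x:CH}, applied to the fibre functors, $\CH(B)$ satisfies (C) and (L). This gives the first assertion.

Assume (P). By Theorem~\ref{t:variety} and Lemma~\ref{l:Bbounded}, we only need (BC). Take cospans $X_i\to Z_i\leftarrow Y_i$, and let $f\colon\bigsqcup X_i\to\bigsqcup Z_i$ and $g\colon\bigsqcup Y_i\to\bigsqcup Z_i$ be the induced closed maps. Let $\xi\in\sum X_i$ and $\eta\in\sum Y_i$ have the same image $\zeta\in\sum Z_i$, lying over $b$. Let $N$ and $N'$ be closed neighbourhoods of $\xi$ and $\eta$, and put
\[
F\coloneqq f[\iota^{-1}[N]],\qquad G\coloneqq g[\iota^{-1}[N']].
\]
By density, $\zeta$ lies in the closures of $\iota[F]$ and $\iota[G]$. By Lemma~\ref{l:wallman}, $F\cap G$ is not negligible at $b$. So the closed subset of $\sum(X_i\times_{Z_i}Y_i)$ consisting of the points sent into $N\times N'$ is not negligible at $b$, and it meets the fibre over $b$. By compactness, one point of this fibre works for all $N$ and $N'$. By separatedness, its image is $(\xi,\eta)$. This proves (BC).

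Conversely, suppose that the dual is a variety, and let $V$ be an open neighbourhood of $b$. We use a variant of Pasynkov's partial products \cite{Pas65}. For $X\in\CH(V)$, let $\widehat X\coloneqq X\sqcup(B\setminus V)$, with the topology generated by the open subsets of $X$ and the inverse images of the open subsets of $B$. Every neighbourhood of a fibre contains the inverse image of a neighbourhood of its base point. Hence $\widehat X\in\CH(B)$. This construction is functorial and preserves injective maps.

Give all these objects the metric $\chi_\Delta$, and embed $\widehat{V\times2}$ in an injective $J$. This yields two sections $s_0,s_1\colon V\to J$. Choose disjoint open sets $O_j\ni s_j(b)$, and put $W\coloneqq s_0^{-1}[O_0]\cap s_1^{-1}[O_1]$. Disjoint closed subsets $F_0,F_1$ of $X\in\CH(V)$ determine a morphism
\[
\widehat{F_0\cup F_1}\longrightarrow\widehat{V\times2}\longrightarrow J,
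\]
which extends to $\widehat X$. The inverse images of $O_0$ and $O_1$ separate the parts of $F_0$ and $F_1$ over $W$. By Lemma~\ref{l:tamano}, $b\in W\lhd V$.
\end{proof}

\begin{corollary}\label{c:T1}
For a $T_1$-space $B$, the dual of $\MCH(B)$ is a variety if and only if every point of $B$ has an open paracompact Hausdorff neighbourhood.
\end{corollary}

\begin{proof}
Assume (P), and choose $b\in W\lhd V\lhd B$. Since points are closed, Lemma~\ref{l:tamano} applied to the identity of $B$ shows that $V$ is regular. Let $N\subseteq W$ be a neighbourhood of $b$ that is closed in $V$. For every compact Hausdorff space $K$, the object $N\times K$ of $\CH(V)$ lies over $W$, and so it is normal. By Tamano's theorem, $N$ is paracompact. By Urysohn's lemma, $b$ lies in an open $F_\sigma$-subset of $N$ contained in the interior of $N$. This subset is open in $B$, and $F_\sigma$-subsets of paracompact Hausdorff spaces are paracompact \cite[Theorem~5.1.28]{Eng89}.

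Conversely, let $V$ be an open neighbourhood of $b$. Paracompact Hausdorff spaces are regular, so $V$ contains a paracompact Hausdorff neighbourhood $N$ of $b$. Let $W$ be its interior. Given an open cover $\cU$ of $V$, choose a locally finite closed cover $(C_O)_{O\in\cU}$ of $N$ with $C_O\subseteq O$. For $w\in W$, put
\[
\cU_w\coloneqq\{O\mid w\in C_O\},\qquad N_w\coloneqq W\setminus\bigcup_{O\notin\cU_w}C_O.
\]
A point of $N_w\cap N_{w'}$ lies in some $C_O$, and then $O\in\cU_w\cap\cU_{w'}$. So $W\lhd V$.
\end{proof}

\begin{example}
The dual of $\MCH(B)$ is a variety when $B$ is locally metrisable or locally compact Hausdorff. It is also a variety when $B$ is a continuous dcpo with the Scott topology. Indeed, for $c\in V$ we have $\{w\mid c\ll w\}\lhd V$, since this set lies in every open set containing $c$.

The dual is Barr-exact but not a variety when $B$ is an infinite cofinite space, which has no non-empty Hausdorff open subset. The same holds for the Sorgenfrey plane, which has no non-empty normal open subset.
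\end{example}

\section{The symmetric and the ordered cases}\label{s:last}

Let $\Sym(\E)$ be the full subcategory of $\Met(\E)$ on the symmetric metrics. We identify the category $\Pos(\E)$ of internal partial orders with the full subcategory on the metrics of the form $\chi_R$. Each of these categories detects one of the two conditions of Theorem~\ref{t:exact}.

\begin{theorem}\label{t:symord}
The category $\Sym(\E)$ is Barr-coexact if and only if \textup{(C)} holds. The category $\Pos(\E)$ is Barr-coexact if and only if \textup{(L)} holds.
\end{theorem}

\begin{proof}
The constructions of Section~\ref{s:regular} restrict to both subcategories; for coequalisers, take the supremum over metrics of the given kind. For predicates $\chi_S$, equation \eqref{e:attain} holds without (C). So Theorem~\ref{t:regular} and Proposition~\ref{p:corel} hold for $\Sym(\E)$ with symmetric idempotents, and for $\Pos(\E)$ with the idempotents $\chi_R$ and without the assumption (C). This settles the ordered case. The symmetric case follows from Lemmas~\ref{l:reduce} and~\ref{l:needC}, because a symmetric transitive relation has a loop at $x$ whenever $x\,R\,y$.
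\end{proof}

\begin{example}
Let $\E$ be the pretopos of sets interpretable without parameters in $(\mathbb Q,<)$. Every object has finitely many subobjects, so (C) holds. The relation $<$ is idempotent and has no loops. Hence $\Sym(\E)$ is Barr-coexact, while $\Met(\E)$ and $\Pos(\E)$ are not.
\end{example}

\begin{theorem}
The category $\Sym(\E)^\op$ is a variety if and only if $\E^\op$ is locally presentable and $\E$ satisfies \textup{(C)} and \textup{(BC)}. The category $\Pos(\E)^\op$ is a variety if and only if $\Met(\E)^\op$ is.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{t:variety}, using Theorem~\ref{t:symord} for exactness. The construction of $Q$ there needs only completeness, boundedness, (C) and (BC). The inclusions of $\Sym(\E)$ and $\Pos(\E)$ have right adjoints, which replace $d$ by $\max\{d(x,y),d(y,x)\}$ and by $\chi_{d_0}$, respectively. The inclusions and their right adjoints preserve embeddings, so the images of $Q$ are injective regular cogenerators. The bound on arities is unchanged. This proves sufficiency.

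For necessity, the proof of (i)$\Rightarrow$(ii) applies as it stands to $\Pos(\E)$. For $\Sym(\E)$, only the test objects for (BC) change. On $X_i+Z_i+Y_i$, let the distance be $1$ between $x$ and $f_ix$ and between $y$ and $g_iy$, let it be $3$ between $x$ and $y$ with $f_ix\neq g_iy$, and let it be $2$ between all other distinct points. On $\sum X_i+\sum Y_i$, let the distance be $3$ between $x$ and $y$ with $(x,y)\notin R$, and $2$ between all other distinct points. The sublevel sets are finite unions of subobjects, so these prescriptions define predicates, and they are separated symmetric metrics. The same argument now gives $d(ux,uy)\leq2$ on the pullback of $f$ and $g$, which is therefore contained in $R$.
\end{proof}

Together with Proposition~\ref{p:LC}, these results show that, when $\E$ has countable products, the dual of $\Met(\E)$ is Barr-exact, or a variety, exactly when the dual of $\Pos(\E)$ is.

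\end{document}
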